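\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Riesz bases, quasicrystals, and Blaschke products]{Riesz bases, simple quasicrystals, and a Blaschke product on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grepstad and Lev showed that an arithmetical condition on the window of a simple quasicrystal decides whether its exponentials can form a Riesz basis on a domain in $\R^d$, and they described a large class of such domains. We give a short proof of both halves of this result. The negative half follows by sliding the window, and extends to all domains of finite measure. The positive half follows by comparing a Blaschke product on a torus with a character. The proof does not use the duality principle, the theorems of Avdonin and Pavlov, or any quoted result on bounded remainder sets.
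\end{abstract}

\maketitle

\section{Introduction}

\subsection{Riesz bases}
For a discrete set $\Lambda\subset\R^d$ we write
\[
E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda},\qquad e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}.
\]
Given a set $S\subset\R^d$ of finite positive measure, this system is a \emph{Riesz basis} in $L^2(S)$ if it is the image of an orthonormal basis under a bounded invertible operator. Some sets have no basis of this kind \cite{KNO}, among them the disk and the triangle \cite{OC,Wan}. Here we fix the frequencies and ask on which sets they give a basis.

\subsection{Quasicrystals}
Denote by $p_1,p_2$ the projections of $\R^d\times\R$ onto its two factors. Throughout the paper, $\Gamma\subset\R^d\times\R$ is a lattice on which both projections are one-to-one and have dense range, and $\Gamma^*$ is its dual lattice. A bounded semi-closed interval $I$, the \emph{window}, determines the \emph{simple quasicrystal}
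\[
\Lambda=\Lambda(I)=\{p_1(\gamma):\gamma\in\Gamma,\ p_2(\gamma)\in I\},
\]
whose density is $\D(\Lambda)=|I|/\det\Gamma$.

Matei and Meyer \cite{MM} proved that $E(\Lambda)$ is a frame on every compact set of measure less than $\D(\Lambda)$, and a Riesz sequence on every bounded open set of larger measure. By Landau's theorem \cite{Lan}, a Riesz basis can occur only in the borderline case $\mes S=\D(\Lambda)$.

\subsection{Results}
This case is the subject of the two main theorems of Grepstad and Lev \cite[Theorems 1.1 and 1.2]{GL}. Our purpose is to give a simpler proof of both.

\begin{theorem}\label{thm:neg}
If $|I|\notin p_2(\Gamma)$, then $E(\Lambda(I))$ is not a Riesz basis in $L^2(S)$ for any measurable set $S\subset\R^d$ of finite measure.
\end{theorem}

In \cite{GL} the set $S$ is assumed to be \emph{Riemann measurable}, that is, bounded and with boundary of measure zero. We need this assumption only in the second theorem. Two Riemann measurable sets are \emph{equidecomposable} by a group of translations if the first can be cut into finitely many Riemann measurable pieces whose translates, by suitable elements of the group, partition the second up to a null set.

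\begin{theorem}\label{thm:pos}
Suppose that $|I|\in p_2(\Gamma)$, and let $S\subset\R^d$ be a Riemann measurable set with the following properties:
\begin{enumerate}
\item[(i)] $\mes S=|I|/\det\Gamma$;
\item[(ii)] $S$ is equidecomposable, by the group $p_1(\Gamma^*)$, to a parallelepiped whose spanning vectors lie in $p_1(\Gamma^*)$.
\end{enumerate}
Then $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$.
\end{theorem}

\subsection{Earlier proofs}
The proof in \cite{GL}, which develops the method of Kozma and Lev \cite{KL}, is the only one we know of. It puts the lattice in a normal form, and then uses the Matei--Meyer duality to pass to an exponential system on an interval. For Theorem \ref{thm:pos} the dual frequencies are enumerated and, with the help of results on bounded remainder sets from \cite{GLbrs}, shown to satisfy the hypotheses of Avdonin's theorem \cite{Avd}. Theorem \ref{thm:neg} is deduced from Pavlov's characterization of exponential bases \cite{Pav,HNP} and a theorem from \cite{KL} on ergodic sums of bounded mean oscillation.

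For the related theorem on multi-tiling sets \cite{GLtile}, a simpler proof was found by Kolountzakis \cite{Kol}; it produces periodic frequencies rather than quasicrystals. Enstad and van Velthoven \cite{EV} extended the negative result of \cite{GL} to frames and Riesz sequences of critical density, using that result as an input.

\subsection{Outline}
We first observe that the Riesz basis property depends on the window only through its length $a$. If $a\notin p_2(\Gamma)$, then the windows $[0,a)$ and $(0,a]$ give sets which differ by one point, and Theorem \ref{thm:neg} follows. The observation is an instance of Beurling's method of weak limits \cite{Beu} (see also \cite[Section 3]{EV}). A contradiction from two strictly nested limits appears, for a different problem, in \cite{OC}.

For Theorem \ref{thm:pos} we work in the Hardy space $H$ of the torus $\R^{d+1}/\Gamma^*$, in the sense of Helson and Lowdenslager \cite{HL}. The characters selected by the window $[0,a)$ span the orthogonal complement of $\chi H$, for a certain character $\chi$. On the other hand, evaluation at a complex height $ih$ identifies $L^2(S)$ with $H/BH$, where $B$ is a Blaschke product in the last variable. For large $h$ we have $\|B-\chi\|_\infty<1$, and a Neumann series finishes the proof.

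The comparison of two inner functions, and the device of raising the zeros, come from the treatment of exponentials on an interval by Hru\v{s}\v{c}\"ev, Nikol'skii and Pavlov \cite{HNP}. Our contribution is to make this comparison directly on the torus. No duality is then needed, nor Carleson's interpolation theorem or the Helson--Szeg\H{o} theorem. The only function theory used is the Poisson formula and F.~Riesz's theorem on dividing out zeros.

Section \ref{sec:prelim} states these facts and fixes notation. The window is moved in Section \ref{sec:window}, the evaluation map is studied in Section \ref{sec:hardy}, and $B$ is constructed in Section \ref{sec:blaschke}. The two theorems are proved in Sections \ref{sec:pos} and \ref{sec:neg}, and Section \ref{sec:rem} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Riesz bases}
The system $E(\Lambda)$ is a Riesz basis in $L^2(S)$ if and only if there are constants $c,C>0$ such that
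\begin{gather}
c\sum|a_\lambda|^2\le\Big\|\sum_{\lambda\in\Lambda}a_\lambda e_\lambda\Big\|^2\le C\sum|a_\lambda|^2,\label{eq:riesz}\\
c\|f\|^2\le\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\le C\|f\|^2\label{eq:frame}
\end{gather}
for all finitely supported $\{a_\lambda\}$ and all $f\in L^2(S)$; see \cite{You}.

\subsection{Lattices}\label{sec:lattices}
We write the points of $\Gamma$ as $\gamma=(\lambda,\xi)$ and those of $\Gamma^*$ as $(u,v)$. Thus $\ip{\lambda}{u}+\xi v\in\Z$, and $\det\Gamma^*=1/\det\Gamma$. If $(u,0)\in\Gamma^*$, then $\ip{\lambda}{u}\in\Z$ for a dense set of $\lambda$, so $u=0$. Hence $p_2$ is one-to-one on $\Gamma^*$.

For a bounded set $W\subset\R^d$, only finitely many points of $\Gamma^*$ lie in $(W-W)\times[-1,1]$. It follows that the set $\{v:(u,v)\in\Gamma^*,\ u\in W\}$ is \emph{separated}: the distances between its points are bounded below by a positive constant, which depends only on $W-W$. In particular, if $S$ is bounded, then the sets
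\begin{equation}\label{eq:Z}
Z_x=\{v:(u,v)\in\Gamma^*,\ x-u\in S\},\qquad x\in\R^d,
\end{equation}
are separated uniformly in $x$. (These are the dual model sets of \cite{MM,GL}.)

\subsection{The Hardy space in the half-plane}
Let $\cL=L^2(\R,dt/(1+t^2))$. Let $\cH$ be the Hardy space $H^2$ of the disk, transferred to the upper half-plane by composition with $(z-i)/(z+i)$. We use the following textbook facts (see \cite[Chapters 3, 5 and 8]{Hof}).

\smallskip
(H1) The space $\cH$ is invariant under real translations and contains the bounded holomorphic functions. Boundary values identify it with a closed subspace of $\cL$. For $\varphi\in\cH$, $s\in\R$ and $h>0$ we have
\[
\varphi(s+ih)=\int_\R\varphi(s+t)K_h(t)\,dt,\qquad K_h(t)=\frac{h}{\pi(t^2+h^2)},
\]
and $\int_\R\varphi(t)(t+i)^{-2}\,dt=0$.

\smallskip
(H2) Let $Z\subset\R$ be separated, let $h>0$, and let $b$ be a Blaschke product with simple zeros at the points of $Z+ih$; it is unique up to a unimodular constant. The functions in $\cH$ which vanish on $Z+ih$ form the subspace $b\cH$. On the real line $b$ is smooth and unimodular, and
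\begin{equation}\label{eq:logder}
\frac{b'(t)}{b(t)}=\sum_{v\in Z}\Big(\frac1{t-v-ih}-\frac1{t-v+ih}\Big)=2\pi i\sum_{v\in Z}K_h(t-v).
\end{equation}

\section{Sliding the window}\label{sec:window}

The following lemma is used in the proofs of both theorems.

\begin{lemma}\label{lem:slide}
Let $S$ have finite measure, and let $I,J$ be semi-closed intervals of equal length. If $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$, then so is $E(\Lambda(J))$.
\end{lemma}

\begin{proof}
For $(\lambda,\xi)\in\Gamma$ we have $\Lambda(I+\xi)=\Lambda(I)+\lambda$. Multiplication by $e_\lambda$ is unitary, so all these sets satisfy \eqref{eq:riesz} and \eqref{eq:frame} with the same constants.

Since $p_2(\Gamma)$ is dense, we can choose $\xi_n\in p_2(\Gamma)$ so that the endpoints of $I_n=I+\xi_n$ tend to those of $J$. We let them approach strictly from the left if $J$ contains its left endpoint, and strictly from the right otherwise. Then $\1_{I_n}\to\1_J$ at every point of $\R$.

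Each finite subset of $\Lambda(J)$ lies in $\Lambda(I_n)$ for large $n$, so $\Lambda(J)$ satisfies \eqref{eq:riesz}. All the $I_n$ lie in one bounded interval $I'$, which is covered by finitely many translates $I+\xi$ with $\xi\in p_2(\Gamma)$. Hence $\sum_{\lambda\in\Lambda(I')}|\ip{f}{e_\lambda}|^2<\infty$ for $f\in L^2(S)$, and by dominated convergence \eqref{eq:frame} passes from $\Lambda(I_n)$ to $\Lambda(J)$.
\end{proof}

\section{The Hardy space on the torus}\label{sec:hardy}

\subsection{}
Let $X=(\R^d\times\R)/\Gamma^*$, with its invariant probability measure. We regard functions on $X$ as $\Gamma^*$-periodic functions $F(x,t)$. The characters
\[
\chi_\gamma(x,t)=e_\lambda(x)\,e^{2\pi i\xi t},\qquad\gamma=(\lambda,\xi)\in\Gamma,
\]
are an orthonormal basis of $L^2(X)$. Let $H$ be the closed span of those with $\xi\ge0$.

If $W\subset\R^d$ is bounded and measurable, then $W\times[k,k+1]$ is covered by a number of fundamental domains of $\Gamma^*$ which is bounded in $k$. Summing over $k\in\Z$ gives
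\begin{equation}\label{eq:slice}
\int_W\|F(x,\cdot)\|_{\cL}^2\,dx\le C_W\|F\|_{L^2(X)}^2.
\end{equation}
The next lemma is standard in the Helson--Lowdenslager theory; we include its proof.

\begin{lemma}\label{lem:slices}
A function $F\in L^2(X)$ belongs to $H$ if and only if $F(x,\cdot)\in\cH$ for almost every $x\in\R^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, the functions with the latter property form a closed subspace of $L^2(X)$. It contains the characters with $\xi\ge0$, and therefore contains $H$. Conversely, if $F$ lies in this subspace, then (H1) shows that
\[
\int_\R F(x,s+t)(t+i)^{-2}\,dt=0\qquad\text{for a.e. }(x,s).
\]
Taking Fourier coefficients on $X$, we get $\widehat F(\gamma)\int_\R e^{2\pi i\xi t}(t+i)^{-2}\,dt=0$. For $\xi<0$ the last integral equals $4\pi^2\xi e^{2\pi\xi}\ne0$, so $\widehat F(\gamma)=0$.
\end{proof}

\subsection{}
Let $S$ be a bounded measurable set, and let $h>0$. Define $R_h:H\to L^2(S)$ by
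\[
(R_hF)(x)=F(x,ih)=\int_\R F(x,t)K_h(t)\,dt,\qquad x\in S.
\]
This operator is bounded by \eqref{eq:slice}, and
\begin{equation}\label{eq:Rchar}
R_h\chi_\gamma=e^{-2\pi h\xi}\,e_\lambda,\qquad\gamma=(\lambda,\xi)\in\Gamma,\ \xi\ge0.
\end{equation}

\begin{lemma}\label{lem:onto}
The operator $R_h$ maps $H$ onto $L^2(S)$.
\end{lemma}

\begin{proof}
We use the peak function $\varphi(z)=(2ih/(z+ih))^n$, $n\ge2$. It lies in $\cH$ and satisfies $\varphi(ih)=1$ and $|\varphi(ih-v)|=(1+v^2/(4h^2))^{-n/2}$ for real $v$. By Section \ref{sec:lattices}, the set
\[
V=\{v:(u,v)\in\Gamma^*\setminus\{0\},\ u\in S-S\}
\]
is separated and does not contain $0$. So we may fix $n$ with $\sum_{v\in V}|\varphi(ih-v)|\le\frac12$.

Given $f\in L^2(S)$, extended by zero outside $S$, put
\[
(Af)(x,t)=\sum_{(u,v)\in\Gamma^*}f(x-u)\,\varphi(t-v).
\]
Let $M(x,t)$ be the sum of the absolute values of the terms. By the Cauchy--Schwarz inequality,
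\[
M(x,t)^2\le\sum_{v\in Z_x}|\varphi(t-v)|\ \cdot\sum_{(u,v)\in\Gamma^*}|f(x-u)|^2\,|\varphi(t-v)|.
\]
The first factor is bounded, since the $Z_x$ are uniformly separated. The second has integral $\|f\|^2\|\varphi\|_{L^1(\R)}$ over a fundamental domain. Thus $M\in L^2(X)$. By \eqref{eq:slice} and dominated convergence, the series for $(Af)(x,\cdot)$ converges in $\cL$ for almost every $x$. Its terms lie in $\cH$, so $Af\in H$ by Lemma \ref{lem:slices}, and
\[
(R_hAf)(x)=\sum_{(u,v)\in\Gamma^*}f(x-u)\,\varphi(ih-v),\qquad\text{for a.e. }x\in S.
\]
The term with $(u,v)=0$ is $f(x)$, and every other nonzero term has $v\in V$. Hence $\|R_hAf-f\|\le\frac12\|f\|$. So $R_hA$ is invertible, and $R_h$ is onto.
\end{proof}

\section{Equidecomposability and Blaschke products}\label{sec:blaschke}

In this section $I$ and $S$ are as in Theorem \ref{thm:pos}. We put $a=|I|$ and $\chi=\chi_{\gamma_0}$, where $\gamma_0$ is the point of $\Gamma$ with $p_2(\gamma_0)=a$.

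\subsection{}
We first show that the counting function of $Z_x$ differs from $at$ by a Riemann integrable function on the torus. This is a continuous-time version of the transfer function of \cite{GLbrs}. We obtain it from a tiling, in the spirit of the argument of Duneau and Oguey \cite{DO} as presented by Haynes, Kelly and Koivusalo \cite{HKK}.

\begin{lemma}\label{lem:g}
There is a bounded, real, Riemann integrable function $g$ on $X$, with mean zero, such that for almost every $x$ we have, as distributions on $\R$,
\begin{equation}\label{eq:g}
\partial_t\,g(x,\cdot)=\sum_{v\in Z_x}\delta_v-a.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the parallelepiped in (ii), taken half-open. It is spanned by vectors $p_1(\ell_1),\dots,p_1(\ell_d)$ with $\ell_k\in\Gamma^*$, and these are independent since $\mes P=\mes S>0$. Let $\sigma$ be the linear functional on $\R^d$ whose graph contains $\ell_1,\dots,\ell_d$. Choose $\ell_0\in\Gamma^*$ with $T:=p_2(\ell_0)-\sigma(p_1(\ell_0))>0$, and put
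\[
Q=\{(x,t):x\in P,\ 0\le t-\sigma(x)<T\}.
\]
The translates of $Q$ by $\Z\ell_1+\dots+\Z\ell_d$ tile the slab $0\le t-\sigma(x)<T$, and the translates of this slab by $\Z\ell_0$ tile the space. So $Q$ is a fundamental domain of a sublattice of $\Gamma^*$. Its index is $\mes Q/\det\Gamma^*$, which equals $Ta$ by (i). Therefore
\begin{equation}\label{eq:tile}
\sum_{(u,v)\in\Gamma^*}\1_Q(x-u,t-v)=Ta.
\end{equation}

By (ii) there are a finite partition of $S$ into Riemann measurable sets $S_j$, and points $(u_j,v_j)\in\Gamma^*$, such that the sets $S_j+u_j$ partition $P$ up to a null set. Let $\rho(s)=\min\{1,\max\{0,s/T\}\}$ and
\[
\psi(x,t)=\sum_j\1_{S_j}(x-u_j)\Big(\1_{[v_j,\infty)}(t)-\rho(t-\sigma(x))\Big).
\]
This function is bounded, compactly supported and Riemann integrable. For almost every $x$,
\[
\partial_t\,\psi(x,\cdot)=\sum_j\1_{S_j}(x-u_j)\,\delta_{v_j}-T^{-1}\1_Q(x,\cdot).
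\]
Let $g$ be the sum of all $\Gamma^*$-translates of $\psi$. The sum is locally finite, so $g$ is bounded and Riemann integrable on $X$. By \eqref{eq:tile}, for almost every $x$,
\[
\partial_t\,g(x,\cdot)=\sum_j\sum_{(u,v)\in\Gamma^*}\1_{S_j}(x-u-u_j)\,\delta_{v+v_j}-a=\sum_{(u,v)\in\Gamma^*}\1_S(x-u)\,\delta_v-a,
\]
which is \eqref{eq:g}. It remains to subtract from $g$ its mean.
\end{proof}

\subsection{}
Smoothing $g$ with the Poisson kernel now gives the Blaschke product.

\begin{lemma}\label{lem:B}
There are $h>0$ and a measurable unimodular function $B$ on $X$ such that $\|B-\chi\|_\infty<1$ and, for almost every $x$, the function $B(x,\cdot)$ is a Blaschke product with simple zeros at the points of $Z_x+ih$.
\end{lemma}

\begin{proof}
For a bounded function $q$ on $X$ write $q_h(x,t)=\int_\R q(x,t-s)K_h(s)\,ds$. Put
\[
B=\chi\,e^{2\pi ig_h}.
\]
This function is smooth in $t$, and by \eqref{eq:g}, for almost every $x$,
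\[
\frac{\partial_tB}{B}=2\pi i\,(a+\partial_tg_h)=2\pi i\sum_{v\in Z_x}K_h(t-v).
\]
Comparison with \eqref{eq:logder} shows that $B(x,\cdot)$ is a Blaschke product with the stated zeros.

Since $|B-\chi|\le2\pi|g_h|$, it is enough to check that $g_h\to0$ uniformly as $h\to\infty$. This is Weyl's equidistribution argument. We have $(\chi_\gamma)_h=e^{-2\pi h|\xi|}\chi_\gamma$, and $\xi\ne0$ unless $\gamma=0$. Hence $q_h\to\int_Xq$ uniformly for every trigonometric polynomial $q$. As $g$ is Riemann integrable with mean zero, for each $\varepsilon>0$ there are real trigonometric polynomials $q^-\le g\le q^+$ with $|\int_Xq^\pm|<\varepsilon$. Then $q^-_h\le g_h\le q^+_h$, so $\|g_h\|_\infty<\varepsilon$ for all large $h$.
\end{proof}

\section{Windows that give Riesz bases}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemma \ref{lem:slide} we may assume that $I=[0,a)$. Take $h$ and $B$ from Lemma \ref{lem:B}. We claim that
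\begin{equation}\label{eq:ker}
\ker R_h=BH.
\end{equation}
Indeed, for $F\in H$ and $(u,v)\in\Gamma^*$, periodicity gives $F(x,v+ih)=F(x-u,ih)$. As $\Gamma^*$ is countable, it follows from \eqref{eq:Z} that $R_hF=0$ if and only if $F(x,\cdot)$ vanishes on $Z_x+ih$ for almost every $x\in\R^d$. By (H2) this means that $F(x,\cdot)\in B(x,\cdot)\cH$ for almost every $x$, which by Lemma \ref{lem:slices} is equivalent to $\overline BF\in H$. The same lemma gives $BH\subset H$, so \eqref{eq:ker} holds.

Let $H_I$ be the closed span of the characters $\chi_\gamma$ with $0\le\xi<a$. Then $H=H_I\oplus\chi H$, an orthogonal sum. Define an operator $U:H\to H$ by
\[
U(F+\chi G)=F+BG,\qquad F\in H_I,\ G\in H.
\]
We have $\|U-\operatorname{Id}\|\le\|B-\chi\|_\infty<1$, so $U$ is invertible. Hence $H$ is also the direct sum of $H_I$ and $BH$.

By \eqref{eq:ker} and Lemma \ref{lem:onto}, the restriction of $R_h$ to $H_I$ is therefore a bounded bijection onto $L^2(S)$, and so an isomorphism. By \eqref{eq:Rchar} it maps the orthonormal basis of characters in $H_I$ to the system
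\[
\{e^{-2\pi h\xi}e_\lambda:(\lambda,\xi)\in\Gamma,\ \xi\in I\},
\]
which is thus a Riesz basis. The factors $e^{-2\pi h\xi}$ lie between $e^{-2\pi ha}$ and $1$, so $E(\Lambda(I))$ is a Riesz basis as well.
\end{proof}

\section{Windows which do not give Riesz bases}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $a=|I|\notin p_2(\Gamma)$, and suppose that $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$. By Lemma \ref{lem:slide}, the windows $[0,a)$ and $(0,a]$ both give Riesz bases in $L^2(S)$. But $0\in p_2(\Gamma)$ while $a\notin p_2(\Gamma)$, so $\Lambda((0,a])$ is obtained from $\Lambda([0,a))$ by deleting the point $0$. This is a contradiction, since a Riesz basis with one element deleted is not complete.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{}
In the normal form used in \cite{GL} one has $p_1(\Gamma^*)=\Z\alpha+\Z^d$. By \cite[Corollary 3]{GLbrs}, the sets satisfying (ii) are then exactly the Riemann measurable bounded remainder sets for the rotation by $\alpha$. This allows Theorem \ref{thm:pos} to be read as a statement about bounded remainder sets, but plays no part in its proof.

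\subsection{}
Conditions (i) and (ii) entered our argument only through Lemma \ref{lem:g}. Grepstad and Lev ask in \cite[Section 10]{GL} whether the bounded remainder property is also necessary for a Riemann measurable set to admit $E(\Lambda(I))$ as a Riesz basis. The proof above does not decide this question.

\end{document}
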